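\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathscr{H}}

\begin{document}

\title{A short proof of long-time existence for semi-linear Klein-Gordon
equations with quadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Q.-D.~Zhang's theorem on the lifespan of small
solutions of the Klein-Gordon equation with potential $|x|^2$, for almost every mass. The
small divisors are estimated by one-variable calculus, and the correction to the energy by
Schur's test. Zhang's exponents $4/3$ (for $d\ge2$) and $25/18$ (for $d=1$) become $5/3$ in
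every dimension. One further estimate, not needed for his theorem, raises $5/3$ to $2$.
\end{abstract}

\addtocounter{section}{-1}
\section{Introduction}

Consider on $\R^d$ the equation
\[
(\partial_t^2-\Delta+|x|^2+m^2)v=F(v),
\]
where $F$ vanishes at order $\kappa+1$ at the origin and the Cauchy data have size
$\epsilon$ in a Sobolev space of high index attached to the harmonic oscillator. Local
theory shows that the solution exists, and keeps size $O(\epsilon)$, for a time of order
$\epsilon^{-\kappa}$. Zhang~\cite{Z} proved that for almost every $m>0$ this remains true for
a time of order $\epsilon^{-\gamma\kappa}$, with any $\gamma<4/3$ if $d\ge2$ and any
$\gamma<25/18$ if $d=1$. The purpose of this paper is to give a simpler proof.

Linear solutions do not decay, so the problem resembles the one on a compact manifold. On the
circle and on spheres, all powers of $1/\epsilon$ can be reached for almost every mass
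(Bambusi~\cite{Ba}; Bambusi, Delort, Gr\'ebert and Szeftel~\cite{BDGS}). When the gaps
between frequencies tend to zero, as they do here, the small divisors cost derivatives. A fixed
gain on the exponent was obtained in that situation by Delort~\cite{D} on tori, and
\cite{Z} adapts his method. Later results of this kind are due to Imekraz~\cite{I} and
Delort and Imekraz~\cite{DI} on compact manifolds, and to Feola, Gr\'ebert and
Iandoli~\cite{FGI}, who reach any $\gamma<5/3$ for cubic equations on tori. Brun~\cite{Br}
studies quadratic potentials with algebraic masses. We have not been able to consult that
paper, and we claim no priority for the exponents below.

Bambusi, Bernier, Gr\'ebert and Imekraz~\cite{BBGI} have recently proved, by a Birkhoff
normal form of high order, that sufficiently smooth small solutions of our equation exist up
to any prescribed power of $1/\epsilon$. Their uniform bound holds in a weaker norm than that
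of the data, so their theorem does not contain Zhang's.

Like~\cite{D,Z}, we apply a normal form in the spirit of Shatah~\cite{Sh} to the Sobolev
energy. We depart from~\cite{Z} in three places.
\begin{itemize}
\item The small divisor estimate of~\cite{Z} relies on results of Delort and
Szeftel~\cite{DS} about subanalytic functions. We use instead an integration by parts, which
shows that for almost every mass a divisor is bounded below by the cube of its derivative
times a summable weight.
\item We do not need the almost orthogonality estimates for products of eigenfunctions, or the
classes of multilinear operators built on them. The Leibniz rule is enough, because the spacing
of the frequencies leaves only a bounded number of very small divisors in each row and column of
the matrix to be estimated. This count also improves the exponent, and $d=1$ no longer needs
separate treatment.
\item We divide by $\Omega+i\delta$ instead of the divisor $\Omega$. One identity then
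replaces the splitting of the nonlinearity, the $\epsilon$-dependent frequency cut-off and the
four correctors of~\cite{Z}.
\end{itemize}

Several ingredients are borrowed. Theorem~\ref{thm-div} is in substance
\cite[Theorem~2.3.1]{Z}. Step~2 of our proof of it is a form of the Vandermonde argument
of~\cite{Ba}, and the two regimes of Step~3 come from~\cite{D,Z}. The symmetrization in
subsection~\ref{sec-forms} is standard, and expresses the commutator gain used in~\cite{Z}.
Moving a divisor off the real axis is a classical device of averaging theory~\cite{BM}.
Beyond the spectrum of the harmonic oscillator and textbook analysis, everything we use is
proved below.

\section{The Cauchy problem}

\subsection{Sobolev spaces}

The eigenvalues of $H=-\Delta+|x|^2$ are $2k+d$, $k\in\N=\{0,1,\dots\}$. Let $\Pi_k$ be the
corresponding orthogonal projectors. For $s\in\N$, the space $\HH^s$ is defined by the norm
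\[
\|u\|_s^2=\sum_k(2k+d)^s\|\Pi_ku\|_{L^2}^2,
\]
which is nondecreasing in $s$. Given $m>0$, put
\[
\mu=d+m^2>1,\qquad \omega(k)=\sqrt{2k+\mu},\qquad
\Lambda=\sqrt{H+m^2}=\sum_k\omega(k)\Pi_k .
\]
Then $\|\Lambda^su\|_0\sim\|u\|_s$, $\omega(k)^2\ge1+k$, and
\begin{equation}\label{gap}
\omega(k)-\omega(l)=\frac{2(k-l)}{\omega(k)+\omega(l)}\ge\frac1{\omega(k)}\qquad(k>l).
\end{equation}
The constants in $\lesssim$ and $\sim$ may depend on fixed parameters such as $d,m,F,s$. They
never depend on spectral indices, or on the quantities $\epsilon,a,\delta,N,T$ introduced below.

We recall the classical inequalities
\begin{equation}\label{norms}
\|u\|_s\sim\sum_{|\alpha|+|\beta|\le s}\|x^\alpha\partial^\beta u\|_0,\qquad
\|u\|_{L^\infty}\lesssim\|u\|_d .
\end{equation}
Indeed, $x_j\pm\partial_j$ maps the range of $\Pi_k$ into that of $\Pi_{k\mp1}$ with norm at most
$\sqrt{2k+2}$, so $x_j$ and $\partial_j$ are bounded from $\HH^{s+1}$ to $\HH^s$. For the
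converse, expand $\langle H^su,u\rangle$ and integrate by parts. The last inequality is
Sobolev's.

\begin{pro}\label{pro-comp}
Let $s\ge2d$, and let $f\in C^\infty(\R)$ vanish at order $q\ge1$ at $0$. On bounded sets of
real functions in $\HH^s$, the map $u\mapsto f(u)$ is Lipschitz with values in $\HH^s$, and
$\|f(u)\|_s\lesssim\|u\|_s^q$.
\end{pro}

\begin{proof}
Let $|\alpha|+|\beta|\le s$. For $\beta=0$ use $|f(u)|\lesssim|u|^q$. Otherwise
$x^\alpha\partial^\beta f(u)$ is a sum of terms
$x^\alpha f^{(k)}(u)\,\partial^{\beta_1}u\cdots\partial^{\beta_k}u$ with
$\sum\beta_j=\beta$. Estimate in $L^2$ the factor with the most derivatives, together with
$x^\alpha$. The others carry at most $s/2\le s-d$ derivatives and are estimated in $L^\infty$,
while $|f^{(k)}(u)|\lesssim|u|^{\max(q-k,0)}$. Differences are treated in the same way, one
factor at a time.
\end{proof}

\subsection{Statement of the main theorem}

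Let $d,\kappa\ge1$ be integers, and let $F:\R\to\R$ be smooth and vanish at order $\kappa+1$
at $0$. We study
\begin{equation}\label{KG}
(\partial_t^2-\Delta+|x|^2+m^2)v=F(v),\qquad v|_{t=0}=\epsilon v_0,\qquad
\partial_tv|_{t=0}=\epsilon v_1 .
\end{equation}

\begin{thm}\label{thm-main}
There exist an integer $s_0=s_0(d,\kappa)$ and a null set $\mathcal N\subset(0,\infty)$ with the
following property. Let $m\in(0,\infty)\setminus\mathcal N$ and $0<\gamma<5/3$, and put
$T_\epsilon=\epsilon^{-\gamma\kappa}$. There is $\epsilon_0\in(0,1)$ such that, for all integers
$s\ge s_0$, all $\epsilon\in(0,\epsilon_0)$ and all real $v_0,v_1$ with $\|v_0\|_{s+1}\le1$ and
$\|v_1\|_s\le1$, problem \eqref{KG} has a unique solution
\[
v\in C^0([-T_\epsilon,T_\epsilon],\HH^{s+1})\cap C^1([-T_\epsilon,T_\epsilon],\HH^s).
\]
It satisfies $\|v(t)\|_{s+1}+\|\partial_tv(t)\|_s\le C_s\epsilon$ for $|t|\le T_\epsilon$, with
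$C_s$ independent of $\epsilon,v_0,v_1$.
\end{thm}

Since $3/2>25/18>4/3$, the case $\gamma=3/2$ contains \cite[Theorem~1.2.1]{Z} in every
dimension.

For $s\ge2d$, Proposition~\ref{pro-comp} and the contraction principle applied to Duhamel's
formula give a unique local solution. It can be continued as long as the energy
$E_s=\|\Lambda^{s+1}v\|_0^2+\|\Lambda^s\partial_tv\|_0^2$ stays bounded. Applying $\Pi_k$ to the
equation and summing over $k$, we get
\begin{equation}\label{energy}
E_s(T)-E_s(0)=2\int_0^T\langle\Lambda^s\partial_tv,\Lambda^sF(v)\rangle\,dt .
\end{equation}
By time reversal we need only consider $T\ge0$.

\subsection{Products of eigenfunctions}

Let $r\ge3$. For $n=(n_1,\dots,n_r)\in\N^r$ we always write $\omega_j=\omega(n_j)$. We call $n$
\emph{ordered} if $n_1\ge\dots\ge n_r$. The next lemma is a weak form of the product estimates
of \cite{GIP,Z,BBGI}.

\begin{lem}\label{lem-prod}
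Let $M\in\N$. If $n$ is ordered and $\phi_j$ belongs to the range of $\Pi_{n_j}$, then
\[
\Big|\int\phi_1\cdots\phi_r\,dx\Big|\lesssim
\Big(\frac{\omega_2}{\omega_1}\Big)^M\omega_3^{dr}\prod_{j=1}^r\|\phi_j\|_0 .
\]
\end{lem}

\begin{proof}
Assume $\|\phi_j\|_0=1$. Since $\phi_1=\omega_1^{-M}\Lambda^M\phi_1$, the left side is
$\lesssim\omega_1^{-M}\|\phi_2\cdots\phi_r\|_M$. By \eqref{norms} and the Leibniz rule, this norm
is controlled by finitely many terms
\[
\|x^\alpha\partial^{\beta_2}\phi_2\|_0\prod_{j\ge3}\|\partial^{\beta_j}\phi_j\|_{L^\infty}
\lesssim\omega_2^{|\alpha|+|\beta_2|}\prod_{j\ge3}\omega_j^{|\beta_j|+d}
\le\omega_2^M\omega_3^{dr},
\]
where $|\alpha|+\sum|\beta_j|\le M$.
\end{proof}

\section{Long-time existence}

\subsection{Multilinear forms and the energy}\label{sec-forms}

For $n\in\N^r$ and $\sigma\in\{\pm1\}^r$, set
\[
\Omega=\sum_{j=1}^r\sigma_j\omega_j,\qquad \Phi=\sum_{j=1}^r\sigma_j\omega_j^{2s+1}.
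\]
We call $(n,\sigma)$ \emph{paired} if $\sum_{j:\,n_j=k}\sigma_j=0$ for every $k$. In that case
$\Omega=\Phi=0$.

\begin{lem}\label{lem-symb}
If $n$ is ordered, then $|\Phi|\lesssim\omega_1^{2s}\omega_3(1+|\Omega|)$. If moreover
$|\Omega|\le1$, then
\begin{equation}\label{near}
\omega_1\le r\omega_2,\qquad 1+n_1-n_2\le r\omega_1\omega_3 .
\end{equation}
\end{lem}

\begin{proof}
The triangle inequality gives $\omega_1-\omega_2\le|\Omega|+(r-2)\omega_3$. This implies
\eqref{near}, because $n_1-n_2\le\omega_1(\omega_1-\omega_2)$. It also implies the bound for
$\Phi$, because
\[
|\Phi-\omega_1^{2s}\Omega|\le\sum_{j\ge2}\omega_j(\omega_1^{2s}-\omega_j^{2s})
\le\omega_1^{2s}\big(2s(\omega_1-\omega_2)+(r-2)\omega_3\big).\qedhere
\]
\end{proof}

For $0<\delta\le1$ and $N\in\N$, define the $r$-linear forms
\begin{equation}\label{defB}
B_\sigma(f_1,\dots,f_r)=\sum_{n\in\{0,\dots,N\}^r}\frac{\Phi}{\Omega+i\delta}
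\int\Pi_{n_1}f_1\cdots\Pi_{n_r}f_r\,dx .
\end{equation}
The parameter $N$ only keeps the sums finite, and will tend to infinity. If $v$ solves
\eqref{KG}, put $z^\pm=\frac12(v\mp i\Lambda^{-1}\partial_tv)$ and
$g^\pm=\mp\frac i2\Lambda^{-1}F(v)$, so that
\begin{equation}\label{eqz}
v=z^++z^-,\qquad \partial_tv=i\Lambda(z^+-z^-),\qquad
\partial_tz^\pm=\pm i\Lambda z^\pm+g^\pm .
\end{equation}
Finally set $v_N=\sum_{k\le N}\Pi_kv$ and
\[
b(t)=\sum_\sigma B_\sigma(z^{\sigma_1},\dots,z^{\sigma_r}),\qquad
R(t)=\sum_\sigma\sum_{j=1}^rB_\sigma(z^{\sigma_1},\dots,g^{\sigma_j},\dots,z^{\sigma_r}),
\]
where $g^{\sigma_j}$ replaces the $j$-th argument.

\begin{pro}\label{pro-id}
One has
\begin{equation}\label{identity}
r\,\langle\Lambda^s\partial_tv_N,\Lambda^s(v_N^{r-1})\rangle=\frac{db}{dt}-\delta b-R .
\end{equation}
\end{pro}

\begin{proof}
Let $I=\int\Pi_{n_1}z^{\sigma_1}\cdots\Pi_{n_r}z^{\sigma_r}\,dx$. By \eqref{eqz}, the left side
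is $ir\sum_{n,\sigma}\sigma_1\omega_1^{2s+1}I$. This equals $i\sum_{n,\sigma}\Phi I$, since $I$
is invariant under permutations of the couples $(n_j,\sigma_j)$. By \eqref{eqz} again, the right
side is
\[
\sum_{n,\sigma}\frac{\Phi}{\Omega+i\delta}\,(i\Omega-\delta)I=i\sum_{n,\sigma}\Phi I .\qedhere
\]
\end{proof}

\subsection{Bounds for the small divisors}

In this subsection $\Omega$ is regarded as a function of $\mu$, and all derivatives are taken
with respect to $\mu$.

\begin{thm}\label{thm-div}
For each $r\ge3$ there is $A=A(r)\in\N$ with the following property. Let $3<\tau\le4$. For
almost every $\mu>1$ there is $c>0$ such that
\[
|\Omega|\ge c\,\omega_1^{-\tau}\omega_3^{-A}
\]
whenever $n$ is ordered and $(n,\sigma)$ is not paired.
\end{thm}

The only measure estimate we need is the following.

\begin{lem}\label{lem-meas}
Let $J$ be a compact interval, and let $f\in C^2(J,\R)$ satisfy $|f'|,|f''|\le L$. For every
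$\eta>0$, the set $\{|f|<\eta|f'|^3\}$ has measure at most $C\eta$, where $C$ depends only on
$J$ and $L$.
\end{lem}

\begin{proof}
For $h>0$, an integration by parts gives
\[
\int_{\{|f|<h\}}(f')^2\le2h\int_Jf'\,\big(\arctan(f/h)\big)'\le C_1h,\qquad C_1=\pi L(2+|J|).
\]
On the part of our set where $y<|f'|\le2y$ we have $|f|<8\eta y^3$, so this part has measure at
most $8C_1\eta y$. Sum over $y=2^{-j}L$, $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-div}]
\emph{Step 1: choice of $\mu$.} Since $\tau>3$, the weights
\[
w_n=\big((1+n_1)(1+n_1-n_2)\big)^{-\tau/3}(1+n_3)^{-r}
\]
are summable over ordered $n$. Each derivative of $\Omega$ of positive order is bounded on
$[1,\infty)$, uniformly in $(n,\sigma)$. Let $J\subset[1,\infty)$ be a compact interval. By
Lemma~\ref{lem-meas}, the set of $\mu\in J$ such that
$|\Omega^{(k)}|<\eta w_n|\Omega^{(k+1)}|^3$ for some ordered $n$, some $\sigma$ and some
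$0\le k<r$ has measure $O(\eta)$. Letting $\eta\to0$, we see that for almost every $\mu$,
\begin{equation}\label{chain}
|\Omega^{(k)}|\gtrsim w_n|\Omega^{(k+1)}|^3\qquad
\text{for all ordered $n$, all $\sigma$ and $0\le k<r$.}
\end{equation}
We fix such a $\mu$. From now on $n$ is ordered and $(n,\sigma)$ is not paired.

\emph{Step 2: a rough bound.} We claim that, for some integer $D=D(r)\ge1$,
\begin{equation}\label{rough}
|\Omega'|\gtrsim\omega_1^{-D}.
\end{equation}
Collecting equal indices, write $\Omega=\sum_{l=1}^qe_l\,\omega(\nu_l)$ with $1\le q\le r$,
distinct $\nu_l\le n_1$ and nonzero integers $e_l$. Put $y_l=\omega(\nu_l)^{-2}\in[\omega_1^{-2},1]$.
Then $\Omega^{(k+1)}=a_k\sum_le_ly_l^{k+1/2}$, with absolute constants $a_k\ne0$. The coefficients
of the polynomial $\prod_{l=2}^q(Y-y_l)=\sum_{k<q}p_kY^k$ satisfy $|p_k|\le2^r$, and
\[
\sum_{k<q}\frac{p_k}{a_k}\,\Omega^{(k+1)}=e_1y_1^{1/2}\prod_{l=2}^q(y_1-y_l).
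\]
Here $|y_1-y_l|=2|\nu_1-\nu_l|y_1y_l\ge\omega_1^{-4}$. Hence
$|\Omega^{(k)}|\gtrsim\omega_1^{-4r}$ for some $1\le k\le r$. As $w_n\ge\omega_1^{-2r-6}$, at most
$r-1$ applications of \eqref{chain} give \eqref{rough}.

\emph{Step 3: replacing $\omega_1$ by $\omega_3$ in \eqref{rough}.} We may assume
$|\Omega|\le1$, so that \eqref{near} holds. The sum $G=\sum_{j\ge3}\sigma_j\omega_j$ is the
divisor attached to the indices $(n_3,n_3,n_3,n_4,\dots,n_r)$ and the signs
$(1,-1,\sigma_3,\dots,\sigma_r)$. If these are paired, then
$\Omega=\sigma_1\omega_1+\sigma_2\omega_2$ with $\sigma_1=\sigma_2$ or $n_1>n_2$. In that case
$|\Omega|\ge1/\omega_1$ by \eqref{gap}, and we are done.

Otherwise \eqref{rough} applies to $G$ and gives $|G'|\ge c_1\omega_3^{-D}$ for a constant
$c_1>0$. Moreover $|\Omega'-G'|\le1/\omega_2\le r/\omega_1$. If
$r/\omega_1\le\frac12c_1\omega_3^{-D}$, it follows that $|\Omega'|\ge\frac12c_1\omega_3^{-D}$. If
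not, then $\omega_1\lesssim\omega_3^D$, and we apply \eqref{rough} to $\Omega$. In both cases
$|\Omega'|\gtrsim\omega_3^{-D^2}$. Finally $w_n\gtrsim\omega_1^{-\tau}\omega_3^{-2r-2}$ by
\eqref{near}, so \eqref{chain} with $k=0$ proves the theorem with $A=3D^2+2r+2$.
\end{proof}

\subsection{Control of the energy and proof of the main theorem}

Let $\mathcal N$ be the set of $m>0$ such that $\mu=d+m^2$ is exceptional in
Theorem~\ref{thm-div} for some $r\ge3$ and some rational $\tau\in(3,4]$. It is a null set. We fix
$m\notin\mathcal N$ and a rational $\tau\in(3,4]$, and put $\theta=2/\tau<1$. Let $s_0$ be the
maximum of $A(r)+(d+2)r$ for $3\le r\le2\kappa+1$.

\begin{lem}\label{lem-B}
For $s\ge s_0$ and $3\le r\le2\kappa+1$ one has, uniformly in $N$ and $\delta\in(0,1]$,
\[
|B_\sigma(f_1,\dots,f_r)|\lesssim\delta^{\theta-1}\prod_{j=1}^r\|f_j\|_{s+1}.
\]
\end{lem}

\begin{proof}
Assume $\|f_j\|_{s+1}=1$, so that the sequences $c_j(k)=\|\Pi_kf_j\|_{s+1}$ have norm $1$ in
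$\ell^2$. We bound the sum of the moduli of the terms of \eqref{defB}. Paired terms vanish, and
after permuting the triples $(n_j,\sigma_j,f_j)$ we may restrict the sum to ordered $n$. By
Lemma~\ref{lem-symb}, and Lemma~\ref{lem-prod} with $M=s+3$, the general term is at most a
constant times
\[
\frac{\omega_1^{2s}\omega_3(1+|\Omega|)}{\delta+|\Omega|}
\Big(\frac{\omega_2}{\omega_1}\Big)^{s+3}\omega_3^{dr}\,
\frac{c_1(n_1)c_2(n_2)}{(\omega_1\omega_2\omega_3)^{s+1}}
=\omega_3^{dr-s}\,K\,c_1(n_1)c_2(n_2),
\]
where
\[
K=\frac{\omega_2^2}{\omega_1^4}\cdot\frac{1+|\Omega|}{\delta+|\Omega|}.
\]
Fix $n_3,\dots,n_r$ and regard $K$ as a matrix indexed by $(n_1,n_2)$, with entry zero when $n$ is
not ordered or $(n,\sigma)$ is paired. We claim that its row and column sums are
$\lesssim\delta^{\theta-1}\omega_3^A$. Schur's test then gives the same bound for
$\sum_{n_1,n_2}Kc_1(n_1)c_2(n_2)$. The lemma follows, since
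$\omega_3^{A+dr-s}\le(1+n_3)^{-r}$ is summable over $n_3\ge\dots\ge n_r$.

The entries with $|\Omega|>1$ satisfy $K\le2\omega_2^2\omega_1^{-4}$. They contribute $O(1)$,
because
\[
\sum_{n_2:\,n_2\le n_1}\omega_2^2\le\omega_1^4,\qquad
\sum_{n_1:\,n_1\ge n_2}\omega_1^{-4}\lesssim\omega_2^{-2}.
\]
Now consider the entries with $|\Omega|\le1$ in a given row or column, and let $\lambda$ be the
frequency of the fixed index. By \eqref{near}, both $\omega_1$ and $\omega_2$ lie in
$[\lambda/r,r\lambda]$, so $K\lesssim\lambda^{-2}(\delta+|\Omega|)^{-1}$. By \eqref{gap}, the
corresponding values of $\Omega$ are at least $1/(r\lambda)$ apart. There are therefore
$O(\lambda)$ entries with $1/\lambda\le|\Omega|\le1$. Each is $O(1/\lambda)$, so together they
contribute $O(1)$. There remain $O(1)$ entries with $|\Omega|<1/\lambda$, and for each of them
Theorem~\ref{thm-div} gives
\begin{equation}\label{worst}
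K\lesssim\lambda^{-2}\,\delta^{\theta-1}|\Omega|^{-\theta}
\lesssim\lambda^{\tau\theta-2}\,\delta^{\theta-1}\omega_3^A=\delta^{\theta-1}\omega_3^A .
\end{equation}
This proves the claim.
\end{proof}

\begin{pro}\label{pro-en}
Let $s\ge s_0$ and $0<a\le1$. If a solution of \eqref{KG} satisfies $E_s\le a^2$ on $[0,T]$, then
\[
|E_s(T)-E_s(0)|\lesssim a^{2+\theta\kappa}(1+a^\kappa T).
\]
\end{pro}

\begin{proof}
By Taylor's formula, $F(v)$ is a linear combination of the powers $v^{r-1}$,
$\kappa+2\le r\le2\kappa+1$, plus a smooth function of $v$ vanishing at order $2\kappa+1$. By
Proposition~\ref{pro-comp}, the latter contributes $O(a^{2\kappa+2}T)$ to \eqref{energy}, which is
acceptable since $\theta<1$.

For the power $v^{r-1}$ we use Proposition~\ref{pro-id} with $\delta=a^\kappa$. We have
$\|z^\pm\|_{s+1}\lesssim a$ and $\|g^\pm\|_{s+1}\lesssim a^{\kappa+1}$, so Lemma~\ref{lem-B} gives
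\[
|b|\lesssim\delta^{\theta-1}a^r\le a^{2+\theta\kappa},\qquad
\delta|b|+|R|\lesssim a^\kappa a^{2+\theta\kappa}.
\]
Integrating \eqref{identity}, we get
\[
\Big|\int_0^T\langle\Lambda^s\partial_tv_N,\Lambda^s(v_N^{r-1})\rangle\,dt\Big|
\lesssim a^{2+\theta\kappa}(1+a^\kappa T),
\]
uniformly in $N$. By Proposition~\ref{pro-comp} and dominated convergence, the same bound holds
with $v$ in place of $v_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Since $\gamma<5/3$, we may choose $\tau$ so close to $3$ that $1+\theta>\gamma$. Let $s\ge s_0$.
We have $E_s(0)\le L_s^2\epsilon^2$ for a constant $L_s$, and we put $a=2L_s\epsilon$. Suppose
that $a\le1$ and that $E_s\le a^2$ on $[0,T]$, with $T\le T_\epsilon$. Proposition~\ref{pro-en}
gives
\[
E_s(T)\le\tfrac14a^2+Ca^2\big(\epsilon^{\theta\kappa}+\epsilon^{(1+\theta-\gamma)\kappa}\big)
\le\tfrac12a^2
\]
if $\epsilon$ is smaller than some $\epsilon(s)\in(0,1)$. By continuity, the solution then exists
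and satisfies $E_s\le a^2$ on $[0,T_\epsilon]$.

It remains to see that $\epsilon_0=\epsilon(s_0)$ works for every $s$. We argue by induction on
$s>s_0$, and need only consider $\epsilon(s)\le\epsilon<\epsilon_0$. The statement for $s-1$ gives
$\|v\|_s\lesssim\epsilon$, hence $\|F(v)\|_s\lesssim\epsilon$, on $[0,T_\epsilon]$. By
\eqref{energy},
\[
E_s(t)^{1/2}\lesssim\epsilon(1+T_\epsilon)\le\epsilon\big(1+\epsilon(s)^{-\gamma\kappa}\big)
\]
as long as $t\le T_\epsilon$ and $(v,\partial_tv)$ remains in $\HH^{s+1}\times\HH^s$. So the
solution keeps this regularity on all of $[0,T_\epsilon]$, with the required bound.
\end{proof}

\subsection{A complement}

The proof of the main theorem is complete. One more observation improves the exponent: an
eigenfunction of high frequency has little mass in the region where the low frequency factors
are concentrated.

\begin{pro}
Theorem~\ref{thm-main} holds for every $\gamma\in(0,2)$, with $s_0$ replaced by $s_0+3$.
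\end{pro}

\begin{proof}
Let $h=(1+|x|^2)^{1/2}$. We first show that if $H\phi=\lambda^2\phi$, $\lambda>0$ and
$\|\phi\|_0=1$, then
\begin{equation}\label{local}
\int h^{-3}|\phi|^2\,dx\lesssim\lambda^{-1}.
\end{equation}
Bounds of this type are well known (see \cite{T,KT}), and we use the classical Morawetz
multiplier. We may assume that $\phi$ is real. Multiply the equation by
$2\nabla h\cdot\nabla\phi+\phi\Delta h$ and integrate:
\[
2\int\nabla^2h(\nabla\phi,\nabla\phi)=\int\big(2x\cdot\nabla h+\tfrac12\Delta^2h\big)\phi^2
\lesssim\|h\phi\|_0\lesssim\lambda .
\]
Since $\nabla^2h\ge h^{-3}\,\mathrm{Id}$, this gives $\int h^{-3}|\nabla\phi|^2\lesssim\lambda$.
Multiplying the equation by $h^{-3}\phi$ instead, we get \eqref{local} from
\[
\lambda^2\int h^{-3}\phi^2=\int h^{-3}|\nabla\phi|^2
+\int\big(h^{-3}|x|^2-\tfrac12\Delta(h^{-3})\big)\phi^2\lesssim\lambda .
\]

In the setting of Lemma~\ref{lem-prod}, with $\|\phi_j\|_0=1$, it follows from \eqref{local} and
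\eqref{norms} that
\[
\Big|\int\phi_1\cdots\phi_r\,dx\Big|\le\|h^{-3/2}\phi_1\|_0\,\|h^{-3/2}\phi_2\|_0\,
\|h^3\phi_3\cdots\phi_r\|_{L^\infty}\lesssim\omega_2^{-1}\omega_3^{dr+3}.
\]
Let $0<\rho<1$. Take the geometric mean of this bound and that of Lemma~\ref{lem-prod}, with
weights $\rho$ and $1-\rho$, choosing $M$ so that $(1-\rho)M\ge s+3$. The integral is then
$\lesssim\omega_2^{-\rho}(\omega_2/\omega_1)^{s+3}\omega_3^{dr+3}$.

Hence, for $s\ge s_0+3$, we may replace $K$ by $\omega_2^{-\rho}K$ in the proof of
Lemma~\ref{lem-B}. The factor $\lambda^{-2}$ in \eqref{worst} becomes $\lambda^{-2-\rho}$, so
Lemma~\ref{lem-B} and Proposition~\ref{pro-en} hold with $\theta=(2+\rho)/\tau<1$. For $\rho$
close to $1$ and $\tau$ close to $3$ we have $1+\theta>\gamma$, and we conclude as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} D. Bambusi: \emph{Birkhoff normal form for some nonlinear PDEs}, Comm. Math. Phys.
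234 (2003), 253--285.

\bibitem{BBGI} D. Bambusi, J. Bernier, B. Gr\'ebert and R. Imekraz: \emph{Almost global existence
for Hamiltonian PDEs on compact manifolds}, arXiv:2502.17969 (2025).

\bibitem{BDGS} D. Bambusi, J.-M. Delort, B. Gr\'ebert and J. Szeftel: \emph{Almost global
existence for Hamiltonian semi-linear Klein-Gordon equations with small Cauchy data on Zoll
manifolds}, Comm. Pure Appl. Math. 60 (2007), 1665--1690.

\bibitem{BM} N. N. Bogoliubov and Y. A. Mitropolsky: \emph{Asymptotic methods in the theory of
non-linear oscillations}, Gordon and Breach, New York, 1961.

\bibitem{Br} P. Brun: \emph{Partial normal form for the semilinear Klein-Gordon equation with
quadratic potentials and algebraic non-resonant masses}, J. Dynam. Differential Equations (2023).

\bibitem{D} J.-M. Delort: \emph{On long time existence for small solutions of semi-linear
Klein-Gordon equations on the torus}, J. Anal. Math. 107 (2009), 161--194.

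\bibitem{DI} J.-M. Delort and R. Imekraz: \emph{Long-time existence for the semilinear
Klein-Gordon equation on a compact boundary-less Riemannian manifold}, Comm. Partial Differential
Equations 42 (2017), 388--416.

\bibitem{DS} J.-M. Delort and J. Szeftel: \emph{Long-time existence for small data nonlinear
Klein-Gordon equations on tori and spheres}, Int. Math. Res. Not. (2004), no. 37, 1897--1966.

\bibitem{FGI} R. Feola, B. Gr\'ebert and F. Iandoli: \emph{Long time solutions for quasilinear
Hamiltonian perturbations of Schr\"odinger and Klein-Gordon equations on tori}, Anal. PDE 16
(2023), 1133--1203.

\bibitem{GIP} B. Gr\'ebert, R. Imekraz and \'E. Paturel: \emph{Normal forms for semilinear quantum
harmonic oscillators}, Comm. Math. Phys. 291 (2009), 763--798.

\bibitem{I} R. Imekraz: \emph{Long-time existence for semilinear Klein-Gordon equations on compact
manifolds for a generic mass}, C. R. Math. Acad. Sci. Paris 353 (2015), 831--835.

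\bibitem{KT} H. Koch and D. Tataru: \emph{$L^p$ eigenfunction bounds for the Hermite operator},
Duke Math. J. 128 (2005), 369--392.

\bibitem{Sh} J. Shatah: \emph{Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm.
Pure Appl. Math. 38 (1985), 685--696.

\bibitem{T} S. Thangavelu: \emph{Lectures on Hermite and Laguerre expansions}, Mathematical Notes
42, Princeton University Press, 1993.

\bibitem{Z} Q.-D. Zhang: \emph{Long-time existence for semi-linear Klein-Gordon equations with
quadratic potential}, Comm. Partial Differential Equations 35 (2010), 630--668. Statements are
numbered as in arXiv:0811.1152.

\end{thebibliography}
\end{document}
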